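\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title{\bf\Large A short proof of the a priori estimates for elliptic systems with natural gradient growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5cm}

{\small\noindent{\bf Abstract.} Nornberg, Schiera and Sirakov proved a uniform bound for the solutions of noncoercive, cooperative, fully nonlinear elliptic systems with a quadratic gradient term. We give a direct proof, which consists of touching the solution with planes, paraboloids and one logarithmic barrier. It needs no Harnack inequality, no strong maximum principle and no decomposition of the system into blocks. It also yields the sharp rate $1/\lambda$ in the size $\lambda$ of the zero order term, under the sole coupling assumption that the zero order matrix has no vanishing column.

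\medskip
\noindent{\bf Keywords.} A priori estimates; Elliptic system; Quadratic gradient term; Contact set.

\medskip
\noindent{\bf MSC2020.} 35B45, 35J47, 35J60, 35D40.\par}

\section{Introduction}

This note concerns uniform bounds for the solutions $u=(u_1,\dots,u_n)$ of
\begin{equation}\label{P}\tag{$P_\lambda$}
\left\{
\begin{array}{rcll}
-F_i(x,Du_i,D^2u_i)-\langle M_i(x)Du_i,Du_i\rangle&=&\lambda\displaystyle\sum_{j=1}^n c_{ij}(x)u_j+h_i(x)&\text{in }\Omega,\\
u_i&=&0&\text{on }\partial\Omega,
\end{array}
\right.
\end{equation}
$i=1,\dots,n$. Here $n,N\ge1$, the domain $\Omega\subset\R^N$ is bounded and of class $C^{1,1}$, the operators $F_i$ are uniformly elliptic, and the matrices $M_i$ are bounded and uniformly positive. The coefficients $c_{ij}\ge0$ and $h_i$ lie in $L^\infty(\Omega)$. We take $\lambda>0$. In this range uniqueness may fail, and an a priori bound is the main step in describing the set of solutions by degree theory.

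Let us recall what is known. For a single equation, nonuniqueness was noticed in \cite{S10} and then studied for the Laplacian in \cite{JS,ACJT,CJ,So}, with integral methods. An approach suited to nondivergence operators was outlined by Sirakov \cite{S15}, carried out by Nornberg and Sirakov \cite{NS}, and streamlined in \cite{S19}; see also \cite{CFJ}. Nornberg, Schiera and Sirakov \cite{NSS} extended it to \eqref{P}, and theirs is the only proof for systems that we know of.

In \cite{NSS} the bound from below is obtained from a supremum of subsolutions, a boundary Lipschitz estimate and a strong maximum principle of V\'azquez type. The bound from above rests on three estimates up to the boundary, taken from \cite{S18}: a quantitative strong maximum principle and a weak Harnack inequality, both for the quotient of a supersolution by the distance to $\partial\Omega$, and a local maximum principle with an unbounded coefficient. These settle the fully coupled case, and an induction on blocks completes the proof.

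Our argument is based on the observation that \emph{large solutions are almost constant in the interior}. The bound from below takes one affine test function. Then, with $m=\max_i\max_{\overline\Omega}u_i$, we show that on compact subsets of $\Omega$ each component stays within $C\log(2+\lambda m)$ of its own maximum. It follows that the right-hand side of one equation has size $\lambda m$ on a set of fixed measure, while the corresponding unknown has only logarithmic oscillation. Touching this unknown from below with a paraboloid gives
\[
\lambda m\le C\log(2+\lambda m),
\]
so $\lambda m$ is bounded. No estimate on the rate at which solutions vanish at $\partial\Omega$ is involved.

The tools are three classical facts about contact sets, the main one being Lin's estimate \cite{Lin}, for which Mooney \cite{Mo} found a short proof. We claim no novelty for these facts, but we prove all three so that the whole argument is in view. The only result from elliptic theory that we quote for the proof is the solvability of Pucci's equation in a ball. It serves to interpret viscosity inequalities with measurable data at a point.

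The note is organized as follows. Section \ref{main} states the result, Section \ref{prelim} contains the facts on contact sets, and Section \ref{apriori} gives the proof of the estimates.

\section{Main Results}\label{main}

Fix $0<\lambda_P\le\Lambda_P$. The Pucci operators $\Mm(X)$ and $\Mp(X)$ are the infimum and the supremum of $\mathrm{tr}(AX)$ over $\lambda_PI\le A\le\Lambda_PI$. We suppose that, for some $\mu_1,\mu_2>0$, $b\ge0$ and a.e.\ $x\in\Omega$,
\begin{gather}
\mu_1I\le M_i(x)\le\mu_2I,\label{M}\tag{$M$}\\
\Mm(X)-b|\xi|\le F_i(x,\xi,X)\le\Mp(X)+b|\xi|\quad\text{for all }\xi,X.\label{SC}\tag{$SC$}
\end{gather}
The structure condition of \cite{NSS} implies \eqref{SC}, with the usual convention that the bounded function $F_i(x,0,0)$ is included in $h_i$. Solutions are $L^p$-viscosity solutions in $C(\overline\Omega)^n$, for some $p>N$; see Definition \ref{visc}.

Our coupling hypothesis says that no column of $\mathcal C=(c_{ij})$ is zero. In quantitative form, there are $\rho,\omega>0$ such that
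\begin{equation}\label{H}\tag{$H$}
\text{for every $j$ there is an $i$ with }\ |\{x\in\Omega:\ c_{ij}(x)\ge\rho\}|\ge\omega .
\end{equation}
We write $\gamma=\max_i\sum_j\|c_{ij}\|_\infty$.

\begin{teo}\label{thm}
Assume \eqref{M}, \eqref{SC}, \eqref{H}, and let $\Lambda_2>0$. If $0<\lambda\le\Lambda_2$ and $u$ solves \eqref{P}, then
\[
-C\le u_i\le \frac C\lambda\quad\text{in }\Omega,\qquad i=1,\dots,n.
\]
The constant $C$ depends only on $N,\Omega,\lambda_P,\Lambda_P,\mu_1,\mu_2,\Lambda_2,\rho,\omega$, and on upper bounds for $b$, $\gamma$ and $\|h_i\|_\infty$.
\end{teo}

In \cite{NSS} the matrix $\mathcal C$ is put in block triangular form with irreducible diagonal blocks. Irreducible means that whenever the indices of the block are split into nonempty sets $I$ and $J$, some $c_{ij}$ with $i\in I$, $j\in J$ is nontrivial. Hypothesis $(H_3)$ of that paper asks that no diagonal block be a $1\times1$ zero block.

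\begin{cor}[{\cite[Theorem 2.2]{NSS}}]\label{cor}
Under \eqref{M}, \eqref{SC} and $(H_3)$, the solutions of \eqref{P} with $0<\Lambda_1\le\lambda\le\Lambda_2$ satisfy $\|u_i\|_\infty\le C$ for all $i$. Here $C$ depends on $\Lambda_1$ and on the quantities in Theorem \ref{thm}, where $\rho,\omega$ refer only to the entries which make the diagonal blocks nonzero and irreducible.
\end{cor}

Indeed, $(H_3)$ implies \eqref{H}. If the index $j$ forms a block by itself, then $c_{jj}\not\equiv0$. Otherwise we take $J=\{j\}$ in the definition of irreducibility. The converse fails, as the matrix $\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$ shows.

The statement in \cite{NSS} does not list $\rho$, and mentions only the diameter of $\Omega$. Both $\rho$ and the shape of $\Omega$ enter the proof given there, in Section 4, and neither can be left out. Remark \ref{sharp} explains this, and shows that \eqref{H} and the rate $1/\lambda$ are optimal.

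\section{Preliminaries}\label{prelim}

In this section $U\subset\R^N$ is a bounded $C^{1,1}$ domain and $v\in C(\overline U)$. We write $|E|$ for the outer Lebesgue measure of a set $E$, and recall that
\[
\Mm(X)+\Mm(Y)\le\Mm(X+Y)\le\Mm(X)+\Mp(Y),\qquad \Mp(X)=-\Mm(-X).
\]

\begin{defi}\label{visc}
The inequality $F(x,Dv,D^2v)\le f$ holds in the \emph{$L^p$-viscosity sense} if $v-\phi$ has no local minimum in an open set $O\subset U$ whenever $\phi\in W^{2,p}_{\rm loc}(O)$ and $F(x,D\phi,D^2\phi)\ge f+\varepsilon$ a.e.\ in $O$ for some $\varepsilon>0$. The opposite inequality is defined symmetrically, and a solution satisfies both.
\end{defi}

All differential inequalities for continuous functions are meant in this sense. When $F$ and $f$ are continuous, the definition implies that $F(x,D\phi,D^2\phi)\le f$ at each local minimum of $v-\phi$ near which $\phi$ is $C^2$. Except in Lemma \ref{ae}, this is all we use.

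\begin{defi}
A \emph{paraboloid of opening $a>0$ and vertex $y\in\R^N$} is a function $P(x)=k-a|x-y|^2$, $k\in\R$. It \emph{touches} $v$ at $x\in U$ if $P\le v$ in $\overline U$ and $P(x)=v(x)$. The \emph{contact set} $G_a=G_a(v)$ consists of the points of $U$ at which some paraboloid of opening $a$ touches $v$.
\end{defi}

The sets $G_a$ are relatively closed in $U$, and they increase with $a$.

The first lemma is the Alexandrov--Bakelman--Pucci estimate in the form used by Cabr\'e \cite{Ca} and Savin \cite{Sa}. The proof adapts the argument for the regularity of convex envelopes in \cite[Chapter 3]{CC}.

\begin{lem}\label{abp}
Let $\Mm(D^2v)\le a$ in $U$. At each $x\in G_a$ exactly one paraboloid of opening $a$ touches $v$. If $Y(x)$ denotes its vertex, then
\[
|Y(E)|\le C|E|\quad\text{for all }E\subset G_a,\qquad C=C(N,\lambda_P,\Lambda_P).
\]
\end{lem}

\begin{proof}
Dividing by $a$, we may assume $a=1$. Let $P_1,P_2$, with vertices $y_1,y_2$, touch $v$ at $x_1,x_2$. Put $L=(1+2N\Lambda_P)/\lambda_P$. We show that
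\begin{equation}\label{lip}
|y_1-y_2|\le Cr\qquad\text{if }\ r>|x_1-x_2|\ \text{ and }\ 3\sqrt L\,r<\dist(x_1,\partial U).
\end{equation}
Then $Y$ is well defined and locally $C$-Lipschitz, which gives the lemma.

Take $x_1=0$ and write $2(y_2-y_1)=\sigma e$ with $\sigma\ge0$, $|e|=1$. The affine function $P_2-P_1$ has gradient $\sigma e$ and is nonnegative at $x_2$. Hence $w=v-P_1$ satisfies
\[
w(0)=0,\qquad w(x)\ge\sigma\,(x\cdot e-r)^+,\qquad \Mm(D^2w)\le1+2N\Lambda_P .
\]
Let $\phi(x)=L\big((x\cdot e+r)^+\big)^2-|x|^2$, and let $\bar x$ minimize $w-\phi$ over $\{|x|\le3\sqrt L\,r\}$. Since $\phi(0)>w(0)$, we have $\phi(\bar x)>w(\bar x)\ge0$. Thus $\phi$ is smooth near $\bar x$, with
\[
\Mm(D^2\phi)\ge2L\lambda_P-2N\Lambda_P>1+2N\Lambda_P .
\]
So the minimum is not interior, that is, $|\bar x|=3\sqrt L\,r$. Now $\phi(\bar x)>0$ means $\bar x\cdot e>2r$, and therefore $\sigma r\le w(\bar x)<\phi(\bar x)\le Cr^2$. This is \eqref{lip}.
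\end{proof}

Next comes Lin's estimate \cite{Lin}; see \cite[Chapter 7]{CC} for viscosity supersolutions. The proof below is the one Mooney \cite{Mo} gives in a ball.

\begin{lem}\label{lin}
Let $\theta>0$, and suppose that $\Mm(D^2v)\le\theta$ in $U$ and $\osc_Uv\le\theta$. Then
\[
|U\setminus G_a|\le C(\theta/a)^{\varepsilon}\quad\text{for all }a\ge\theta,
\]
where $C,\varepsilon>0$ depend only on $N,\lambda_P,\Lambda_P$ and $U$.
\end{lem}

\begin{proof}
We may assume $\theta=1$ and $0\le v\le1$. Fix $a\ge1$, put $s=a^{-1/2}$, and let $Z$ be the set of points $z\in U\setminus G_a$ with $\dist(z,\partial U)>2s$. We claim that
\begin{equation}\label{gain}
|Z|\le C\,|G_{2a}\setminus G_a|.
\end{equation}

Given $z\in Z$, consider the paraboloids $P\le v$ of opening $a$ with $P(z)\ge0$; one of them is $-a|\cdot-z|^2$. Their vertices $y$ satisfy $|y-z|\le s$, because
\[
1\ge\max_{\partial B_s(z)}P=P(z)+\frac{2|y-z|}{s}-1 .
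\]
By compactness one of them, $P_z$ with vertex $y_z$, maximizes $P(z)$. The paraboloid $Q_z=P_z-a|\cdot-z|^2$ has opening $2a$ and vertex $\eta(z)=(y_z+z)/2$.

For $z,z'\in Z$, the affine function $P_z-P_{z'}$ is nonnegative at $z$ and nonpositive at $z'$, so $(y_z-y_{z'})\cdot(z-z')\ge0$. Hence $|\eta(z)-\eta(z')|\ge|z-z'|/2$, and $|Z|\le2^N|\eta(Z)|$.

Let $\tau=\min_{\overline U}(v-Q_z)\ge0$ be attained at $x$. Then $2a|x-\eta(z)|^2\le v(\eta(z))-v(x)\le1$, so $|x-z|<2s$. Thus $x\in U$, and $Q_z+\tau$ touches $v$ at $x$. Suppose that a paraboloid $P$ of opening $a$ also touches $v$ at $x$. The uniqueness in Lemma \ref{abp} gives $P-a|\cdot-x|^2=Q_z+\tau$, whence
\[
P(z)=P_z(z)+\tau+a|z-x|^2 .
\]
The maximality of $P_z(z)$ forces $x=z$, which contradicts $z\notin G_a$. So $x\in G_{2a}\setminus G_a$. Lemma \ref{abp}, with opening $2a$, now gives $|\eta(Z)|\le C|G_{2a}\setminus G_a|$, and \eqref{gain} follows.

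Set $g(a)=|U\setminus G_a|$. The points of $U$ within $2s$ of $\partial U$ have measure at most $Cs$. So \eqref{gain} gives $g(a)\le C\big(g(a)-g(2a)+a^{-1/2}\big)$ with some $C>1$, that is,
\[
g(2a)\le(1-1/C)\,g(a)+a^{-1/2}.
\]
Therefore $g(2^k)$ decays geometrically in $k$. As $g$ is nonincreasing, the lemma is proved.
\end{proof}

The last fact, from \cite[Section 3]{CCKS}, is immediate when $f$ is continuous. For measurable $f$ we use the following result of the same section: if $g\in L^\infty(B_r)$, there is $\psi\in W^{2,p}_{\rm loc}(B_r)\cap C(\overline B_r)$ such that
\begin{equation}\label{pucci}
\Mm(D^2\psi)=g\ \text{ a.e.\ in }B_r,\qquad\psi=0\ \text{ on }\partial B_r,\qquad\|\psi\|_\infty\le Cr\|g\|_{L^N(B_r)},
\end{equation}
with $C=C(N,\lambda_P,\Lambda_P)$.

\begin{lem}\label{ae}
If $\Mm(D^2v)\le f$ in $U$ with $f\in L^\infty(U)$, then $f\ge-2N\Lambda_P\,a$ a.e.\ in $G_a$.
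\end{lem}

\begin{proof}
Let $P$, of opening $a$, touch $v$ at a Lebesgue point $x_0$ of $f$. Suppose that $f(x_0)<-2N\Lambda_P(a+\delta)$ for some $\delta>0$. Take $\psi$ from \eqref{pucci} in $B_r(x_0)$ with $g=f-f(x_0)$, so that $\|\psi\|_\infty=o(r^2)$ as $r\to0$. For $\phi=P-\delta|\cdot-x_0|^2+\psi$, the difference $\Mm(D^2\phi)-f$ is a.e.\ larger than a positive constant. But $v-\phi$ is at least $\delta r^2$ on $\partial B_r(x_0)$ and is $o(r^2)$ at $x_0$. For small $r$ it has an interior minimum, contrary to Definition \ref{visc}.
\end{proof}

\section{A priori estimates for systems}\label{apriori}

Let $u$ solve \eqref{P} with $0<\lambda\le\Lambda_2$. Set
\[
\mu=\mu_1/2,\qquad\nu=2\mu_2,\qquad K_0=b^2/(2\mu_1)+\max_i\|h_i\|_\infty,\qquad R=\diam\Omega .
\]
Since $b|\xi|\le\mu|\xi|^2+b^2/(2\mu_1)$, conditions \eqref{M} and \eqref{SC} give, in $\Omega$,
\begin{align}
\Mm(D^2u_i)+\mu|Du_i|^2&\le K_0-\lambda\textstyle\sum_jc_{ij}u_j,\label{super}\\
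\Mp(D^2u_i)+\nu|Du_i|^2&\ge-K_0-\lambda\textstyle\sum_jc_{ij}u_j.\label{sub}
\end{align}

\subsection{Estimates from below}

Let $-\ell=u_i(x_0)$ be the least value taken by any component, and suppose $\ell>0$. For a unit vector $e$, the function
\[
u_i(x)-\frac{\ell}{2R}\,(x-x_0)\cdot e
\]
equals $-\ell$ at $x_0$ and is at least $-\ell/2$ on $\partial\Omega$. So it has an interior minimum. The right-hand side of \eqref{super} is at most $K_0+\Lambda_2\gamma\ell$, and therefore
\[
\frac{\mu\,\ell^2}{4R^2}\le K_0+\Lambda_2\gamma\,\ell .
\]
Thus $\ell\le C_1$ for a constant $C_1>0$, which is the lower bound in Theorem \ref{thm}. With $K=K_0+(1+\Lambda_2\gamma)C_1$ we obtain, for all $i$ and $j$,
\begin{equation}\label{super2}
u_i\ge-K,\qquad\Mm(D^2u_i)+\mu|Du_i|^2\le K-\lambda c_{ij}u_j^+\le K\quad\text{in }\Omega .
\end{equation}

\subsection{Estimates from above}

We prove two scalar statements, in which the constants may depend on $N$, $\Omega$, $\lambda_P$, $\Lambda_P$, $\mu$, $\nu$ and $K$. The first is a logarithmic form of the familiar barrier argument in an annulus. For a ball $B$, we denote by $kB$ the concentric ball with $k$ times the radius.

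\begin{lem}\label{barrier}
Let $v\in C(\overline\Omega)$ satisfy $\Mm(D^2v)+\mu|Dv|^2\le K$ in $\Omega$. If $B$ is a ball with $4B\subset\Omega$, then $\inf_{3B}v\ge\inf_Bv-C$.
\end{lem}

\begin{proof}
Let $B=B_r(y)$ and $s=4r-|x-y|$. In the annulus $4B\setminus\overline B$ consider
\[
\phi=\inf_Bv+A\log\frac{s}{3r}.
\]
There $|D\phi|=A/s$, and the eigenvalues $-A/s^2$ and $-A/(s|x-y|)$ of $D^2\phi$ are at least $-3A/s^2$. Since $s\le R$, a fixed large $A$ gives
\[
\Mm(D^2\phi)+\mu|D\phi|^2\ge(\mu A^2-3N\Lambda_PA)/s^2>K .
\]
So $v-\phi$ has no local minimum in the annulus. It is nonnegative on $\partial B$ and tends to $+\infty$ at $\partial(4B)$. Hence $v\ge\phi$, and we can take $C=A\log3$.
\end{proof}

The second statement is the key to the proof.

\begin{prop}\label{flat}
Let $t\ge2$. Suppose that $v\in C(\overline\Omega)$ vanishes on $\partial\Omega$, and that in $\Omega$
\[
v\ge-K,\qquad\Mm(D^2v)+\mu|Dv|^2\le K,\qquad\Mp(D^2v)+\nu|Dv|^2\ge-t .
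\]
Then for each $U\Subset\Omega$ there is a constant $C$, independent of $v$ and $t$, such that
\[
\inf_Uv\ge\max_{\overline\Omega}v-C\log t .
\]
\end{prop}

\begin{proof}
Let $S=v(x_0)=\max_{\overline\Omega}v$. Since $v\ge-K$, we may assume $S>2$. We make the usual exponential changes (cf.\ \cite[Lemma 2.3]{S10})
\[
w_1=e^{\alpha(v-S)},\qquad w_2=e^{\beta(v-S)},\qquad\alpha=\mu/\Lambda_P,\quad\beta=\nu/\lambda_P .
\]
Both functions take values in $(0,1]$. The identity $D^2e^{\kappa\phi}=\kappa e^{\kappa\phi}(D^2\phi+\kappa D\phi\otimes D\phi)$, applied to test functions, shows that
\[
\Mm(D^2w_1)\le\alpha K,\qquad\Mm(D^2(-w_2))\le\beta t\qquad\text{in }\Omega .
\]

\emph{Step 1. The set $T=\{v>S-1\}\subset\Omega$ has measure at least $t^{-N/2}/C$.}
Let $y$ satisfy $\beta t|y-x_0|^2<1-e^{-\beta}$. The function $-w_2+\beta t|\cdot-y|^2$ is less than $-e^{-\beta}$ at $x_0$, and is at least $-e^{-\beta}$ on $\overline\Omega\setminus T$. So it attains its minimum in $T$. In other words, a paraboloid of opening $\beta t$ and vertex $y$ touches $-w_2$ at a point of $T$. These vertices fill a ball of radius $t^{-1/2}/C$, and Lemma \ref{abp} gives the claim.

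\smallskip
\emph{Step 2. We have $v>S-2$ in a ball $B_r(y)\subset\Omega$ with $r\ge t^{-C}$.}
Apply Lemma \ref{lin} to $w_1$ in $\Omega$, with $\theta=1+\alpha K$. By Step 1, we have $|\Omega\setminus G_a(w_1)|<|T|$ for $a=t^{C}$ with $C$ large. So a paraboloid $P$ of opening $a$ touches $w_1$ at some $x_1\in T$, and $P(x_1)>e^{-\alpha}$. The set $\{P>e^{-2\alpha}\}$ is then a ball $B_r(y)$ with
\[
ar^2\ge e^{-\alpha}-e^{-2\alpha}.
\]
This ball contains $x_1$. It does not meet $\partial\Omega$, where $P\le w_1=e^{-\alpha S}<e^{-2\alpha}$. Hence it lies in $\Omega$, and in it $w_1\ge P>e^{-2\alpha}$, as claimed.

\smallskip
\emph{Step 3. A chain of balls.}
By Lemma \ref{barrier}, the infimum of $v$ drops by at most $C$ when we move from a ball $B$ with $4B\subset\Omega$ to a ball contained in $3B$. So it suffices to go from $B_{r/4}(y)$ to a ball around any given point of $U$ in $C\log t$ such moves. This is the standard construction. Put $d(x)=\dist(x,\partial\Omega)$ and $B^x=B_{d(x)/4}(x)$, and note that
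\[
B^{x'}\subset3B^x\qquad\text{if }\ |x'-x|\le d(x)/4 .
\]
First we enlarge $B_{r/4}(y)$ to $B^y$, at most doubling the radius each time. Next, by the interior ball condition there is $d_0=d_0(\Omega)>0$ such that, while $d(x)<d_0$, shifting the center $x$ by $d(x)/4$ along the inner normal multiplies $d(x)$ by $5/4$. As $d(y)\ge r\ge t^{-C}$, after $C\log t$ moves in all we are at a ball $B^x$ with $d(x)\ge d_0$. Finally, $\{x\in\Omega: d(x)\ge d_0\}\cup\overline U$ lies in a compact connected subset of $\Omega$. Hence a bounded number of further moves takes the center to any point of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
It remains to prove the upper bound. Let $m\ge0$ be the largest value taken by any component, say by $u_j$, and put
\[
t=2+K_0+\gamma\lambda m .
\]
By \eqref{H} there is an $i$ such that $E=\{c_{ij}\ge\rho\}$ has measure at least $\omega$. Fix a smooth domain $U\Subset\Omega$, depending only on $\Omega$ and $\omega$, with $|\Omega\setminus U|\le\omega/2$. By \eqref{sub} and \eqref{super2}, Proposition \ref{flat} applies to every component of $u$. In particular,
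\[
u_j\ge m-C\log t\ \text{ in }U,\qquad\osc_Uu_i\le C\log t .
\]
Also $\Mm(D^2u_i)\le K$, so we can use Lemma \ref{lin} for $u_i$ in $U$ with $\theta=C\log t$. It gives an opening $a\le C\log t$ for which the contact set of $u_i|_{\overline U}$ satisfies $|U\setminus G_a|<\omega/2$. Then $E\cap G_a$ has positive measure. By \eqref{super2} and Lemma \ref{ae}, at almost every point of this set
\[
\lambda\rho\,(m-C\log t)\le\lambda c_{ij}u_j^+\le K+2N\Lambda_P\,a\le C\log t .
\]
Since $\lambda\le\Lambda_2$, we conclude that $\lambda m\le C\log(2+K_0+\gamma\lambda m)$. Hence $\lambda m\le C$.
\end{proof}

\begin{remark}\label{sharp}
One family of functions shows that the statement is sharp in several respects. Let $F_i$ be the Laplacian and $M_i=I$. Let $\lambda_1$ and $\varphi>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$ in $\Omega$, with $\|\varphi\|_{L^2}=1$. For $k>0$, the function $v_k=\log(1+k\varphi)$ satisfies
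\[
-\Delta v_k-|Dv_k|^2=g_k,\qquad g_k=\frac{\lambda_1k\varphi}{1+k\varphi}\in[0,\lambda_1].
\]

(a) If the $j$-th column of $\mathcal C$ vanishes, take $u_j=v_k$, $h_j=g_k$, and $u_i=h_i=0$ for $i\ne j$. These solve \eqref{P} with bounded data and are unbounded as $k\to\infty$. So \eqref{H} is necessary.

(b) Let $n=1$, $c\equiv1$ and $\lambda=1/\max v_k$. Then $v_k$ solves \eqref{P} with $h=g_k-\lambda v_k$, and $|h|\le\lambda_1+1$. So the rate $1/\lambda$ is attained as $\lambda\to0$. Only the product $\lambda c$ appears in the equation, so this also shows that $C$ has to depend on $\rho$.

(c) Let $n=1$, $N\ge2$, $\lambda=1$, and let $\Omega$ consist of two fixed balls of different radii joined by a thin smooth neck. Let $c$ be the indicator function of a ball $B'$ compactly contained in the smaller one, and take $k=1/\sup_{B'}\varphi$. Then $v_k$ solves \eqref{P} with $h=g_k-cv_k$, and $|h|\le\lambda_1+\log2$. As the neck closes, $\lambda_1$ stays bounded and, as is well known, $\varphi$ concentrates in the larger ball. Thus $k\to\infty$ and $\max v_k\to\infty$. So the dependence of $C$ on $\Omega$ cannot be reduced to its diameter.
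\end{remark}

\end{document}
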